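\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calQ{\mathcal{Q}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Orderings and the coherence of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louder and Wilton proved that one-relator groups with negative immersions are coherent, and Jaikin-Zapirain and Linton later removed the hypothesis. We give a short proof that all one-relator groups are coherent. Beyond classical facts about one-relator groups, it needs only orthogonal projection and Bessel's inequality. We also prove by a direct count that a one-relator complex with negative immersions has uniform negative immersions.
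\end{abstract}

\section{Introduction}

\begin{definition}[Coherence]
A group is \emph{coherent} when each of its finitely generated subgroups admits a finite presentation.
\end{definition}

In 1974, Baumslag asked whether one-relator groups have this property \cite{Bau}. The case with torsion was settled by Louder--Wilton \cite{LW20} and Wise \cite{Wis}. Louder and Wilton then proved coherence under the hypothesis that every two-generator, one-relator subgroup is free \cite{LW24}, and Jaikin-Zapirain and Linton proved it in general \cite{JL}. Our main purpose is to give an elementary proof of the general statement, and hence of the theorem of \cite{LW24}.

\begin{introthm}\label{thm: coherence}
Every one-relator group $G=F/\ncl{w}$ is coherent.
\end{introthm}

The proof in \cite{JL} has two steps. The first shows that finitely generated subgroups are of type $\mathrm{FP}_2$. It computes $L^2$-Betti numbers over a division ring supplied by the strong Atiyah conjecture for locally indicable groups \cite{JLA}. The second passes from $\mathrm{FP}_2$ to finite presentability by induction on the Magnus hierarchy. Jaikin-Zapirain, Linton and S\'anchez-Peralta have since shown that the Cohen--Lyndon theorem can replace the hierarchy \cite[Theorem 1.3]{JLS}.

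We keep this outline, and the use of the Cohen--Lyndon theorem is the idea of \cite{JLS}. The main saving is in the first step, where the division ring, the Atiyah conjecture and all of the homological algebra are replaced by one statement about ordered sets, Proposition \ref{prop: support}. Its proof, given in full, takes less than a page. The second step is then a short calculation with a retraction. The technique of reading Hilbert-space dimensions from an ordering goes back to Linnell's work on zero divisors \cite{Lin} and to Mineyev's proof of the Hanna Neumann conjecture \cite{Min}.

The route to coherence in \cite{LW24} passes through a geometric theorem of independent interest. A finite 2-complex $X$ has \emph{negative immersions} if $\chi(Y)<0$ for every finite, irreducible complex $Y$ immersed in $X$. It has \emph{uniform negative immersions} if there is $\epsilon>0$ such that every such $Y$ satisfies
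\[
\chi(Y)\leq-\epsilon\cdot\#\{\text{faces of }Y\}\,.
\]
(Irreducibility is recalled in Definition \ref{def: irreducible}.) Our proof of Theorem \ref{thm: coherence} does not need this theorem, but it too has a short proof using orderings.

\begin{introthm}\label{thm: uniform}
If the presentation complex of a one-relator group has negative immersions, then it has uniform negative immersions.
\end{introthm}

The original proof combines the dependence theorem of \cite{LW22} with unfoldings and a rationality theorem obtained by linear programming. We use none of these. Instead, we run a weighted form of the count behind the dependence theorem directly on a sequence of putative counterexamples. This does not recover the rationality theorem itself.

The next section states the classical results that we assume. Section \ref{sec: leading} proves Proposition \ref{prop: support}, and Section \ref{sec: subgroups} deduces Theorem \ref{thm: coherence} for torsion-free groups, which already covers groups with negative immersions. Section \ref{sec: torsion} makes the small changes needed for torsion. Section \ref{sec: uniform}, which is independent of Sections \ref{sec: leading}--\ref{sec: torsion}, proves Theorem \ref{thm: uniform}.

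\section{Preliminaries}\label{sec: prelim}

Let $F$ be a free group with a fixed finite basis. We may assume that the relator $w$ is non-trivial and cyclically reduced. Write $w=u^m$, where $u$ is not a proper power. Set $N=\ncl{w}$ and $G=F/N$, and let $\bar f$ denote the image in $G$ of $f\in F$. The subgroup $C=\langle\bar u\rangle$ is trivial when $m=1$.

\subsection{Classical theorems}

The torsion-free case of Theorem \ref{thm: coherence} rests on the following two results.

\begin{theorem}[{Cohen--Lyndon \cite[Theorem 4.1]{CL}}]\label{thm: CL}
There are elements $t_c\in F$, one for each coset $c\in G/C$, such that $\bar t_c\in c$ and the conjugates $w_c=t_cwt_c^{-1}$ form a free basis of $N$.
\end{theorem}

\begin{theorem}[Brodski\u{\i} \cite{Bro}, Howie \cite{How}]\label{thm: order}
If $m=1$ then $G$ is locally indicable, and therefore \cite{BH} has a total order invariant under left multiplication.
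\end{theorem}

Two more are needed only in Sections \ref{sec: torsion} and \ref{sec: uniform}.

\begin{theorem}[Weinbaum \cite{Wei}]\label{thm: Weinbaum}
No proper, non-empty subword of $w$ is trivial in $G$. Thus $w$ labels an embedded loop in the Cayley graph of $G$.
\end{theorem}

\begin{theorem}[Fischer--Karrass--Solitar \cite{FKS}]\label{thm: FKS}
If $m>1$ then $G$ has a torsion-free subgroup of finite index, and the kernel of $G\to F/\ncl{u}$ is a free product of finite cyclic groups.
\end{theorem}

\subsection{Fox derivatives}

Each $f\in F$ labels a path from $1$ in the Cayley graph of $G$. For a basis element $x$, let $\partial_xf\in\ZZ G$ have as its $g$-coefficient the signed number of times that this path crosses the $x$-edge from $g$ to $gx$. Concatenating paths gives
\begin{equation}\label{eq: Fox}
\partial_x(ff')=\partial_xf+\bar f\,\partial_xf'\,.
\end{equation}
So $\partial_x$ is a homomorphism on $N$, and $\partial_x(frf^{-1})=\bar f\,\partial_xr$ for $r\in N$. The Cayley graph has fundamental group $N$, and the elements $\partial_xr$ together record the homology class of the loop $r$. They therefore all vanish only if $r\in[N,N]$.

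\section{Leading terms}\label{sec: leading}

In this section, $H$ is any group acting freely on a set $T$ and preserving a total order on $T$. A subset of an $H$-set is called \emph{$H$-finite} if it is a union of finitely many orbits. We regard $T$ as an orthonormal basis of the real Hilbert space $\ell^2(T)$, and write $\RR T$ for the subspace of finitely supported vectors.

\begin{definition}[Leading term]
The \emph{leading term} of a non-zero vector in $\RR T$ is the largest element of its support. For a subspace $V\subseteq\RR T$, let $L(V)\subseteq T$ be the set of leading terms of non-zero vectors of $V$.
\end{definition}

A family of vectors $(v_i)$ indexed by an $H$-set is \emph{equivariant} if $hv_i=v_{hi}$ for all $h$ and $i$. The first lemma is a form of the Gram--Schmidt process.

\begin{lemma}\label{lem: GS}
If $V\subseteq\RR T$ is an $H$-invariant subspace, then the closure of $V$ contains an equivariant orthonormal family indexed by $L(V)$.
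\end{lemma}
\begin{proof}
For $t\in L(V)$, let $V_t$ be the closure of the space of vectors of $V$ supported on $\{s\mid s\leq t\}$, and let $v_t$ be the orthogonal projection of $t$ to $V_t$. This family is equivariant, and $v_t\neq0$ because $t$ is a leading term. If $s<t$ then $v_s$ lies in $V_t$ and has $t$-coordinate zero, so $\langle v_s,v_t\rangle=\langle v_s,t\rangle=0$. Now normalise.
\end{proof}

The second is the standard computation behind von Neumann dimension.

\begin{lemma}\label{lem: Bessel}
Suppose that $T$ consists of $n$ orbits. If $(v_i)$ is an equivariant orthonormal family in $\ell^2(T)$ indexed by a free $H$-set $I$, then $I$ has at most $n$ orbits.
\end{lemma}
\begin{proof}
Choose sets of orbit representatives $I_0\subseteq I$ and $T_0\subseteq T$. Since $\langle v_i,ht\rangle=\langle v_{h^{-1}i},t\rangle$, Bessel's inequality gives
\[
\#I_0=\sum_{i\in I_0}\sum_{t\in T}\langle v_i,t\rangle^2=\sum_{t\in T_0}\sum_{i\in I}\langle v_i,t\rangle^2\leq\#T_0\,.\qedhere
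\]
\end{proof}

We apply Lemma \ref{lem: GS} twice, with two different orders.

\begin{proposition}\label{prop: support}
Let $B\subseteq\RR T$ be an $H$-invariant subspace such that $T\setminus L(B)$ is $H$-finite. Then a single $H$-finite subset of $T$ contains the support of every vector in $\RR T$ orthogonal to $B$.
\end{proposition}
\begin{proof}
Let $d$ be the number of orbits in $T\setminus L(B)$. If the conclusion fails, there are $a_0,\ldots,a_d\in\RR T$, orthogonal to $B$, such that the support of each $a_i$ meets an orbit missed by the supports of its predecessors. Let $T'$ be the union of the orbits met by these supports, and let $n$ be the number of these orbits. Let $A\subseteq\RR T'$ be spanned by the $H$-translates of the $a_i$, and let $B'\subseteq\RR T'$ consist of the restrictions to $T'$ of the vectors in $B$. The subspaces $A$ and $B'$ are $H$-invariant and orthogonal.

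A leading term that lies in $T'$ remains one after restriction, so $L(B')$ contains at least $n-d$ orbits.

For $A$, we reorder $T'$. The \emph{level} of $t\in T'$ is the least $i$ such that the support of $a_i$ meets $Ht$. Compare elements first by level, breaking ties with the old order. The new order is $H$-invariant, and in it the leading term of $a_i$ has level $i$. So, for this order, $L(A)$ contains at least $d+1$ orbits.

Lemma \ref{lem: GS} gives equivariant orthonormal families in the closures of $B'$ and $A$. Together they form one such family in $\ell^2(T')$, indexed by a free $H$-set with at least $n+1$ orbits. This contradicts Lemma \ref{lem: Bessel}.
\end{proof}

\section{Finitely generated subgroups}\label{sec: subgroups}

Let $H\leq G$ be finitely generated, and let $\widehat H\leq F$ be its preimage. Choose a basis of the free group $\widehat H$. Finitely many basis elements $f_1,\ldots,f_k$ generate a subgroup $U$ that maps onto $H$. Then
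\[
H\cong U/R\,,\qquad\text{where }R=U\cap N\,.
\]
Define a retraction $\rho:\widehat H\to U$ by sending each of the remaining basis elements to an element of $U$ with the same image in $H$. Since $\rho$ commutes with the maps to $H$, it retracts $N$ onto $R$.

For an $H$-invariant subset $P\subseteq G/C$, let $N_P$ be the normal closure in $N$ of $\{w_c\mid c\in P\}$. By Theorem \ref{thm: CL}, the quotient $N/N_P$ is free. For $f\in\widehat H$ we have $ft_c\in Nt_{\bar fc}\langle u\rangle$, so $fw_cf^{-1}$ is conjugate in $N$ to $w_{\bar fc}$. Hence $N_P$ is normal in $\widehat H$, and is normally generated there by one $w_c$ from each orbit in $P$. In particular, if $P$ is $H$-finite then $\rho(N_P)$ is the normal closure in $U$ of finitely many elements of $R$.

\begin{lemma}\label{lem: abelianised}
If $m=1$ then $R\subseteq N_P[N,N]$ for some $H$-finite set $P$.
\end{lemma}
\begin{proof}
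Here the basis of $N$ is indexed by $G$. For $r\in N$, let $[r]\in\ZZ G$ have as its $g$-coefficient the exponent sum of $w_g$ in $r$. We must find an $H$-finite set that contains the support of $[r]$ for all $r\in R$.

Since $w$ is conjugate in $N$ to a basis element, it does not lie in $[N,N]$. So there is a generator $x$ with $a=\partial_xw\neq0$. As $\partial_xw_g=ga$, we have
\[
\partial_xr=[r]\,a\qquad\text{for all }r\in N\,.
\]
Let $D\subseteq G$ be the union of the $H$-orbits that meet the support of some $\partial_xf_i$. This set is $H$-finite and, by (\ref{eq: Fox}), it contains the support of $\partial_xr$ for every $r\in U$.

Write $a=\sum a_yy$ and put $a^*=\sum a_yy^{-1}$. The $g$-coefficient of $[r]a$ equals $\langle[r],ga^*\rangle$. Therefore, for $r\in R$, the vector $[r]$ is orthogonal to the $H$-invariant subspace
\[
B=\operatorname{span}\{ga^*\mid g\in G\setminus D\}\subseteq\RR G\,.
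\]
Order $G$ as in Theorem \ref{thm: order}, and let $z$ be the leading term of $a^*$. Then $gz$ is the leading term of $ga^*$ for every $g$, so $G\setminus L(B)$ is contained in the $H$-finite set $Dz$. Proposition \ref{prop: support} now provides $P$.
\end{proof}

The next lemma holds for every $m$. It is a direct version of the special case of \cite[Theorem 1.3]{JLS} that we need.

\begin{lemma}\label{lem: promotion}
If $R\subseteq N_P[N,N]$ for some $H$-finite set $P$, then $H$ is finitely presented.
\end{lemma}
\begin{proof}
Applying $\rho$ to the hypothesis gives $R\subseteq\rho(N_P)[R,R]$. The finitely many normal generators of $\rho(N_P)$ involve only finitely many of the basis elements $w_c$. So $\rho(N_P)\subseteq N_{P'}$ for some $H$-finite set $P'$, and
\[
R\subseteq N_{P'}[R,R]\,.
\]
The image of $R$ in the free group $N/N_{P'}$ is thus perfect, and hence trivial. That is, $R\subseteq N_{P'}$. Applying $\rho$ once more gives $R=\rho(N_{P'})$, which is the normal closure in $U$ of a finite set.
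\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: coherence} when $m=1$]
By Lemmas \ref{lem: abelianised} and \ref{lem: promotion}, every finitely generated subgroup of $G$ is finitely presented.
\end{proof}

\section{The case with torsion}\label{sec: torsion}

When $m>1$ the group $G$ is not orderable, but its quotient $G_0=F/\ncl{u}$ is, and this is enough.

\begin{proof}[Proof of Theorem \ref{thm: coherence} when $m>1$]
Finite generation and finite presentability are commensurability invariants, so by Theorem \ref{thm: FKS} we may assume that the finitely generated subgroup $H$ is torsion-free. By the same theorem and the Kurosh subgroup theorem, the kernel of $H\to G_0$ is free. Both this kernel and $G_0$ are left-orderable, so $H$ is too. Ordering the orbits $Hg$ one after another gives an $H$-invariant total order on $G$. We use it only to break ties: elements of $G$ are compared first by their images in the left-ordered group $G_0$.

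Choose a generator $x$ that occurs in $u$, and put $a=\partial_xu$ and $\nu=1+\bar u+\cdots+\bar u^{m-1}$, so that $\partial_xw=\nu a$. If $r\in N$ has exponent sum $r_c$ in $w_c$, set
\[
[r]=\sum_{c\in G/C}r_c\,\bar t_c\,\nu\in\ZZ G\,.
\]
Then $\partial_xr=[r]a$, and the support of $[r]$ is the union of the cosets $c$ with $r_c\neq0$.

By Theorem \ref{thm: Weinbaum} applied to $G_0$, the element $a$ is non-zero and its support injects into $G_0$. Let $z$ be the element of the support of $a^*$ with the largest image in $G_0$. Then $gz$ is the leading term of $ga^*$ for every $g\in G$. With $D$ and $B$ defined exactly as in Lemma \ref{lem: abelianised}, Proposition \ref{prop: support} shows that one $H$-finite subset of $G$ supports $[r]$ for all $r\in R$. Its image $P$ in $G/C$ satisfies $R\subseteq N_P[N,N]$, and Lemma \ref{lem: promotion} applies.
\end{proof}

\section{Uniform negative immersions}\label{sec: uniform}

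The presentation complex $X$ consists of a rose $\Omega$ and one face, attached along an immersion $w:S\to\Omega$ of a cycle of length $\ell$. For a cell $x$ of $\Omega$, let $S_x$ be the set of cells of $S$ over $x$. The vertex of $\Omega$ is denoted by $*$. Edges are oriented as in $\Omega$, and $\iota$ and $\tau$ give their initial and terminal vertices.

\subsection{Irreducible complexes and stackings}

We use the group-theoretic form of irreducibility. By Whitehead's lemma, it agrees with the definition by unfoldings in \cite[\S3.1]{LW24}.

\begin{definition}[Irreducibility]\label{def: irreducible}
Let $Y$ be a finite, connected 2-complex whose 1-skeleton $\Gamma$ is a core graph, with $n\geq1$ faces attached along immersed loops $w_1,\ldots,w_n$. Then $Y$ is \emph{irreducible} unless
\begin{enumerate}[(i)]
\item $n=1$ and $w_1$ generates $\pi_1\Gamma$, or
\item $\pi_1\Gamma$ is a non-trivial free product with each $w_i$ conjugate into a factor.
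\end{enumerate}
A disconnected complex is irreducible if all of its components are.
\end{definition}

Say that the $i$th face \emph{splits off} if $\pi_1\Gamma=\langle w_i\rangle*J$ with every other $w_j$ conjugate into $J$. In an irreducible complex no face splits off. Moreover, the faces cross every edge at least twice: an edge crossed once would make a face split off, and an edge never crossed would give (ii).

The hypothesis of Theorem \ref{thm: uniform} enters only through the next lemma, which is the easy direction of \cite[Theorem 1.3]{LW22}.

\begin{lemma}\label{lem: primitive}
If $X$ has negative immersions, then $w$ is primitive in every subgroup of $F$ of rank at most two that contains it. In particular, $m=1$.
\end{lemma}
\begin{proof}
Otherwise, let $K$ be a subgroup of least rank in which $w$ is imprimitive. Attaching a face along $w$ to the core graph of $K$ gives an immersion $Y\to X$ with $\chi(Y)=2-\rk K\geq0$. By minimality, $w$ lies in no proper free factor of $K$, so $Y$ is irreducible. This is a contradiction.
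\end{proof}

Orders as in the following lemma are the \emph{stackings} of \cite{LW17}, and the construction comes from Duncan and Howie \cite{DH}.

\begin{lemma}\label{lem: stacking}
If $m=1$, the sets $S_x$ can be totally ordered so that $\iota,\tau:S_x\to S_*$ are strictly increasing for every edge $x$ of $\Omega$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm: Weinbaum}, the prefixes of $w$ identify the vertices of $S$ with distinct elements of $G$, and $\tau(e)=\iota(e)x$ for $e\in S_x$. By Theorem \ref{thm: order} and inversion, $G$ has a right-invariant total order. Use it to order the vertices, and order each $S_x$ by initial vertices.
\end{proof}

\subsection{A limiting graph}

For the rest of the paper, suppose that $X$ has negative immersions but not uniform negative immersions. Then there are immersions $Y_k\to X$ of finite, connected, irreducible complexes, with $n_k$ faces, such that $\chi(Y_k)>-n_k/k$. We suppress the index $k$. The 1-skeleton $\Gamma$ of $Y$ immerses into $\Omega$, and the faces are attached along lifts $w_1,\ldots,w_n:S\to\Gamma$ of $w$.

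For a cell $s$ of $S$, let
\[
\Gamma(s)=\{w_1(s),\ldots,w_n(s)\}\,.
\]
This set has exactly $n$ elements, since $Y\to X$ is an immersion. For $Q\subseteq S_x$, let $\Gamma(Q)=\bigcup_{s\in Q}\Gamma(s)$. After passing to a subsequence, the limit
\[
\mu(E)=\lim_{k\to\infty}\#E/n
\]
exists for each of the finitely many sets $E$ formed from the $\Gamma(s)$ by unions and intersections. Every cell of $\Gamma$ lies on a face, and $\chi(\Gamma)=\chi(Y)-n$, so
\begin{equation}\label{eq: limit}
\sum_{x\neq*}\mu(\Gamma(S_x))-\mu(\Gamma(S_*))=\lim_{k\to\infty}\frac{-\chi(\Gamma)}{n}\leq1\,.
\end{equation}

Make $S_x$ into the vertex set of a graph $\Lambda_x$ by declaring distinct cells $s,s'$ to be \emph{neighbours} when $\mu(\Gamma(s)\cap\Gamma(s'))>0$. Fix $\lambda>0$ that is no larger than any of these positive numbers. Since $\Gamma\to\Omega$ is an immersion, $\iota$ is injective on the edges of $\Gamma$ over $x$, and it carries $\Gamma(e)$ onto $\Gamma(\iota e)$. So $\iota$ takes neighbours to neighbours, and the same holds for $\tau$. Identifying neighbouring cells of $S$ therefore produces a connected graph $W$, and $w$ factors as
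\[
S\to W\to\Omega\,.
\]
The cells of $W$ over $x$ are the components of $\Lambda_x$.

The next lemma is a limiting form of the dependence theorem. The filtration by a stacking comes from \cite{LW22}, and the choice of $e_1$ plays the part of the up-down lemma there. The correction by $\lambda$ is modelled on the Dilworth truncation of a submodular function. Shomroni and Ta Shma have also treated the dependence theorem using submodular functions \cite{Sho}.

\begin{lemma}\label{lem: rank}
The graph $W$ satisfies $\chi(W)\geq-1$.
\end{lemma}
\begin{proof}
Order the sets $S_x$ as in Lemma \ref{lem: stacking}. Fix an edge $x$ of $\Omega$ crossed by $w$. Every edge of $\Gamma$ is crossed at least twice, so for each $e\in S_x$ the set $\Gamma(e)$ is covered by the sets $\Gamma(e')$ with $e'\neq e$. In particular, $\Lambda_x$ has no isolated vertices.

Choose an end block $\Delta$ of $\Lambda_x$: a maximal 2-connected subgraph, or a bridge, that contains at most one cut vertex of $\Lambda_x$. Its largest and smallest vertices are not both cut vertices. After reversing all the orders if necessary, its largest vertex $e_1$ is not a cut vertex. Then all the neighbours of $e_1$ lie in $\Delta\setminus\{e_1\}$, which is connected and lies below $e_1$.

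Now let $s$ be any cell of $S$, in the fibre $S_y$ say. Among the components of the subgraph of $\Lambda_y$ induced on $\{s'\mid s'<s\}$, let $\calQ(s)$ be the set of those that contain a neighbour of $s$. Define
\[
\theta(s)=\sum_{Q\in\calQ(s)}\bigl(\mu(\Gamma(s)\cap\Gamma(Q))-\lambda\bigr)\,.
\]
Each summand is non-negative, and $\mu(\Gamma(Q)\cap\Gamma(Q'))=0$ for distinct components $Q,Q'$. By the choice of $e_1$ we have $\theta(e_1)=1-\lambda$, while $\theta(e_0)=0$ for the least element $e_0$ of $S_x$. We estimate the quantity
\[
\Sigma=\sum_{\text{vertices }v}\theta(v)-\sum_{\text{edges }e}\theta(e)
\]
from both sides.

For the upper bound, add the elements of $S_y$ one at a time, in increasing order. Adding $s$ raises the measure of the union of the sets $\Gamma(s')$ by $1-\sum_{Q\in\calQ(s)}\mu(\Gamma(s)\cap\Gamma(Q))$, and changes the number of components by $1-\#\calQ(s)$. Hence
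\[
\sum_{s\in S_y}\theta(s)=(1-\lambda)\,\#S_y-\mu(\Gamma(S_y))+\lambda\,\#\pi_0(\Lambda_y)\,.
\]
Since $\chi(S)=0$, taking the alternating sum and using (\ref{eq: limit}) gives
\[
\Sigma\leq1+\lambda\chi(W)\,.
\]

For the lower bound, we claim that $\theta(e)\leq\theta(v)$ whenever $v$ is an endpoint of $e$; say $v=\iota(e)$. Since $\iota$ preserves the order and neighbours, it maps each $Q\in\calQ(e)$ into some $Q'\in\calQ(v)$. Suppose that $Q_1,\ldots,Q_j$ are the ones that map into a given $Q'$. The sets $\Gamma(e)\cap\Gamma(Q_i)$ have pairwise intersections of measure zero, and $\iota$ embeds their union in $\Gamma(v)\cap\Gamma(Q')$. So, if $j\geq1$, the summand for $Q'$ is at least the total of the summands for $Q_1,\ldots,Q_j$. If $j=0$ it is still non-negative. This proves the claim.

Writing $e_v$ and $e_v'$ for the two edges of $S$ at $v$, we obtain
\[
\Sigma=\sum_v\Bigl(\theta(v)-\frac{\theta(e_v)+\theta(e_v')}{2}\Bigr)\geq\frac12\sum_v|\theta(e_v)-\theta(e_v')|\geq\theta(e_1)-\theta(e_0)\,,
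\]
because the cycle $S$ passes from $e_0$ to $e_1$ and back. Thus $1-\lambda\leq1+\lambda\chi(W)$, as required.
\end{proof}

\subsection{Splitting off a face}

By Lemma \ref{lem: rank}, the image $K$ of $\pi_1W$ in $F$ has rank at most two. So $w$ is primitive in $K$, by Lemma \ref{lem: primitive}. It remains to transfer this information to $Y_k$.

\begin{lemma}\label{lem: split}
For all large $k$, some face of $Y_k$ splits off.
\end{lemma}
\begin{proof}
Fold $W$ to a graph $\overline W$ that immerses into $\Omega$ and has fundamental group $K$ \cite{Sta}. As $w$ is primitive, there is a homotopy equivalence $\phi$ from $\overline W$ to a rose $\Theta$ that takes the based homotopy class of $w$ to that of a petal. We may assume that $\phi$ sends vertices to the vertex, and edges to edge paths of length at most some constant $M\geq1$. None of this depends on $k$.

Call a face of $Y$ \emph{bad} if it contains a cell of $\Gamma(s)\cap\Gamma(s')$ for some distinct $s,s'$ that are not neighbours, and \emph{good} otherwise. Each cell of $\Gamma$ lies on at most $\ell$ faces, so the number $b$ of bad faces satisfies $b/n\to0$. Take $k$ so large that $bM\ell<n-b$.

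Let $\Gamma_0\subseteq\Gamma$ be the union of the boundaries of the good faces. Sending $w_i(s)$ to the image of $s$ gives a well-defined map $\Gamma_0\to\overline W$. It is an immersion, so attaching trees turns it into a covering map. Let $\widehat\Theta$ be the corresponding, possibly disconnected, cover of $\Theta$. Lifting $\phi$ and restricting to $\Gamma_0$ gives a homotopy equivalence
\[
\widehat\phi:\Gamma_0\to\widehat\Theta
\]
that is injective on the vertices over the base point of $\overline W$. For each good face, $\widehat\phi\circ w_i$ is homotopic to a lift $p_i$ of the petal, and so $p_i$ is a loop consisting of one edge. These $n-b$ edges are distinct, because the loops $w_i$ start at distinct vertices.

Form a graph $\Gamma'$ by gluing $\Gamma$ to $\widehat\Theta$ along $\widehat\phi$. The natural map $\Gamma\to\Gamma'$ is a homotopy equivalence, since $\widehat\phi$ is one and $\Gamma_0$ is a subgraph of $\Gamma$. The images of the bad faces cross at most $bM\ell$ edges of $\Gamma'$ in total, so they all miss some $p_i$. Hence $\Gamma'=p_i\vee\Gamma''$, where $w_i$ is homotopic to $p_i$ and every other $w_j$ is homotopic into $\Gamma''$. The $i$th face therefore splits off.
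\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
If the theorem failed, we would obtain the sequence of irreducible complexes $Y_k$ above. Lemma \ref{lem: split} contradicts their irreducibility.
\end{proof}

The constant $\epsilon$ produced here, like that of \cite{LW24}, depends on the relator. We do not know whether this dependence is necessary.

\begin{question}
Is there a single $\epsilon>0$ that works for all one-relator complexes with negative immersions?
\end{question}

\begin{thebibliography}{JLA20}

\bibitem[Bau74]{Bau}
G.~Baumslag, \emph{Some problems on one-relator groups}, Proceedings of the Second International Conference on the Theory of Groups, Lecture Notes in Math. 372, Springer, 1974, 75--81.

\bibitem[BH72]{BH}
R.~G. Burns and V.~W.~D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. \textbf{15} (1972), 441--445.

\bibitem[Bro84]{Bro}
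S.~D. Brodski\u{\i}, \emph{Equations over groups, and groups with one defining relation}, Siberian Math. J. \textbf{25} (1984), 235--251.

\bibitem[CL63]{CL}
D.~E. Cohen and R.~C. Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. \textbf{108} (1963), 526--537.

\bibitem[DH91]{DH}
A.~J. Duncan and J.~Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. \textbf{208} (1991), 225--237.

\bibitem[FKS72]{FKS}
J.~Fischer, A.~Karrass and D.~Solitar, \emph{On one-relator groups having elements of finite order}, Proc. Amer. Math. Soc. \textbf{33} (1972), 297--301.

\bibitem[How82]{How}
J.~Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem[JL25]{JL}
A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025), 909--959.

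\bibitem[JLA20]{JLA}
A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

\bibitem[JLS25]{JLS}
A.~Jaikin-Zapirain, M.~Linton and P.~S\'anchez-Peralta, \emph{Group pairs, coherence and Farrell--Jones Conjecture for $K_0$}, arXiv:2510.23518.

\bibitem[Lin92]{Lin}
P.~A. Linnell, \emph{Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 49--53.

\bibitem[LW17]{LW17}
L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem[LW20]{LW20}
L.~Louder and H.~Wilton, \emph{One-relator groups with torsion are coherent}, Math. Res. Lett. \textbf{27} (2020), 1499--1511.

\bibitem[LW22]{LW22}
L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022), 547--594.

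\bibitem[LW24]{LW24}
L.~Louder and H.~Wilton, \emph{Uniform negative immersions and the coherence of one-relator groups}, Invent. Math. \textbf{236} (2024), 673--712; arXiv:2107.08911.

\bibitem[Min12]{Min}
I.~Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. (2) \textbf{175} (2012), 393--414.

\bibitem[Sho26]{Sho}
Y.~Shomroni, \emph{Probabilistic Hanna Neumann conjectures}, with an appendix joint with N.~Ta Shma, arXiv:2601.00053.

\bibitem[Sta83]{Sta}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Wei72]{Wei}
C.~M. Weinbaum, \emph{On relators and diagrams for groups with one defining relation}, Illinois J. Math. \textbf{16} (1972), 308--322.

\bibitem[Wis22]{Wis}
D.~T. Wise, \emph{Coherence, local indicability and nonpositive immersions}, J. Inst. Math. Jussieu \textbf{21} (2022), 659--674.

\end{thebibliography}

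\end{document}
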